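\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\newcommand{\dd}{\,\mathrm d}

\title[A radial criterion for Lorentzian Liouville rigidity]
{A Radial Criterion for Liouville Rigidity and Sharp Spacelikeness Estimates for Lorentzian Prescribed Mean Curvature Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We characterize the nonlinearities $f$, positive on $(0,\infty)$, for which the equation
\[
\dv\left(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right)+f(u)=0
\]
has the Liouville property. A positive solution exists on some complete
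$n$-manifold with nonnegative Ricci curvature if and only if a positive radial
solution exists on $\mathbb R^n$. In that case the highest radial solution
bounds the height and the slope of every solution, and equality at one point
identifies both the manifold and the solution. As a consequence, the Liouville
theorem of Ma, Wu, Wu, and Yu for $f(u)=u^p$, $1\leqslant p\leqslant\frac{n+2}{n-2}$,
extends to all these manifolds, to weak solutions on $\mathbb R^n$, and to every
$f$ satisfying the Pohozaev inequality up to a quadratic error. This class
contains supercritical nonlinearities: for $f(u)=u^{\frac{n+2}{n-2}}+\lambda u^q$
with small $\lambda>0$, positive solutions exist on $\mathbb R^n$ exactly when
$\frac{n+2}{n-2}<q<\frac{3n+2}{n-2}$. The proof combines an integral gradient
estimate with a sliding argument in the plane of the height and the Lorentz factor.
\end{abstract}

\maketitle

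\section{Introduction}\label{sec:introduction}

Let $(M^n,g)$, $n\geqslant2$, be a complete connected Riemannian manifold
without boundary and with $\Ric\geqslant0$. We study nonnegative solutions of
\begin{equation}\label{eq:main}
\dv\left(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right)+f(u)=0
\qquad\text{in }M.
\end{equation}
Unless it is called weak, a solution is a function $u\in C^2(M)$ with
$|\nabla u|<1$ at every point. Our standing assumption on the nonlinearity is
\begin{equation}\label{eq:f}
f\in C([0,\infty))\cap\operatorname{Lip}_{\mathrm{loc}}((0,\infty)),\qquad
f(0)=0,\qquad f>0\ \text{ on }(0,\infty),
\end{equation}
and we write $F(t)\coloneqq\int_0^tf$. Equation \eqref{eq:main} prescribes the
mean curvature of a spacelike graph in the Lorentzian product
$(M\times\mathbb R,\,g-\mathrm dt^2)$ as a function of its height. For
$M=\mathbb R^n$, the operator goes back to the electrodynamics of Born and
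Infeld \cite{BornInfeld}, and its basic rigidity and regularity theory is due to
Cheng and Yau \cite{ChengYau} and to Bartnik and Simon \cite{BartnikSimon}.

The model case is $f(t)=t^p$ on $\mathbb R^n$, $n\geqslant3$. Put
$p_S\coloneqq(n+2)/(n-2)$. Positive radial solutions exist for $p>p_S$, by
Bonheure, De Coster, and Derlet \cite{BDD} and Azzollini \cite{Azzollini}, and
the latter paper excludes them for $1<p<p_S$. Luo \cite{Luo} recently showed
that the positive solution of least energy is unique up to translation. Byeon,
Ikoma, Malchiodi, and Mari ruled out finite-energy solutions for
$1\leqslant p\leqslant p_S$, and conjectured that there is no positive weak
solution at all when $1<p\leqslant p_S$
\cite[Proposition~2.7 and Remark~2.8]{BIMM}.

Ma, Wu, Wu, and Yu \cite{MWWY} proved this conjecture for classical solutions.
Their Liouville theorem covers $1\leqslant p\leqslant p_S$, and every
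$p\geqslant1$ if $n=2$. They also bounded $u$ and the Lorentz factor
\[
W\coloneqq(1-|\nabla u|^2)^{-1/2}
\]
by a constant $C(n,p)$ for all $p\geqslant1$. Shi and Zhang \cite{ShiZhang} have
since obtained results of this type for Lorentzian $\sigma_k$ curvature
equations. In high dimensions, the proof in \cite{MWWY} rescales the solution
and invokes the Euclidean theory of the Lane--Emden equation $\Delta u+u^p=0$,
so it uses both the flat metric and the homogeneity of $f$.

For the Lane--Emden equation itself, subcritical nonexistence under
$\Ric\geqslant0$ is due to Gidas and Spruck \cite{GidasSpruck}. The critical
solutions were classified on $\mathbb R^n$ by Caffarelli, Gidas, and Spruck
\cite{CGS}, and under $\Ric\geqslant0$, with no further assumption, by He, Sun,
and Wang \cite{HeSunWang}. If $(n-2)tf(t)>2nF(t)$ for all $t>0$, Pohozaev's
identity prevents radial solutions of $\Delta u+f(u)=0$ from reaching zero, and
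the Liouville property fails. Our first theorem shows that for
\eqref{eq:main} it persists beyond this threshold.

\begin{theorem}\label{thm:liouville}
Let $(M^n,g)$ be complete with $\Ric\geqslant0$ and $n\geqslant2$. Assume
\eqref{eq:f} and
\begin{equation}\label{eq:condition}
\frac{n-2}{2n}\,tf(t)\leqslant F(t)+\frac{F(t)^2}{32\,(1+F(t))}
\qquad\text{for all }t>0.
\end{equation}
Then every nonnegative solution of \eqref{eq:main} vanishes identically. If
$M=\mathbb R^n$, so does every nonnegative weak solution.
\end{theorem}

Condition \eqref{eq:condition} is void for $n=2$, and for $n\geqslant3$ it holds
when $f(t)=t^p$ with $0<p\leqslant p_S$. Theorem~\ref{thm:liouville} therefore
contains \cite[Theorem~1.1]{MWWY}, and it proves the conjecture of \cite{BIMM} in
the class of weak solutions for which it was stated. The passage from weak to
classical solutions is a short application of \cite{BartnikSimon}; see
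Lemma~\ref{lem:regularity}.

We deduce Theorem~\ref{thm:liouville} from a comparison theorem that needs no
growth or monotonicity condition on $f$. Define
\[
\alpha_*=\alpha_*(n,f)\coloneqq\sup\bigl\{U(0):U(|x|)
\text{ is a positive solution of \eqref{eq:main} on }\mathbb R^n\bigr\},
\]
with $\alpha_*\coloneqq0$ if there is no positive radial solution.

\begin{theorem}[Sharp height and spacelikeness estimates]\label{thm:sharp}
Let $(M^n,g)$ be complete with $\Ric\geqslant0$ and $n\geqslant2$, and assume
\eqref{eq:f}. Then $\alpha_*<\infty$. If \eqref{eq:main} has a nonnegative
solution $u\not\equiv0$ on $M$, then $\alpha_*>0$, the supremum is attained by a
decreasing radial solution $U_*:[0,\infty)\to(0,\alpha_*]$ that tends to zero, and
\begin{equation}\label{eq:sharp}
0<u\leqslant\alpha_*,\qquad
|\nabla u|\leqslant\bigl|U_*'\bigl(U_*^{-1}(u)\bigr)\bigr|
\qquad\text{in }M.
\end{equation}
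If either upper bound is attained at one point, then $M$ is isometric to
$\mathbb R^n$ and $u(x)=U_*(|x-x_0|)$ for some $x_0$. On $\mathbb R^n$, these
statements also hold for weak solutions.
\end{theorem}

In particular, we obtain a necessary and sufficient condition for Liouville rigidity.

\begin{corollary}[Radial criterion]\label{cor:criterion}
Let $n\geqslant2$ and assume \eqref{eq:f}. The following are equivalent.
\begin{enumerate}
\item[(i)] Equation \eqref{eq:main} has no positive radial solution on $\mathbb R^n$.
\item[(ii)] Its only nonnegative weak solution on $\mathbb R^n$ is zero.
\item[(iii)] On every complete $n$-manifold with $\Ric\geqslant0$, its only
nonnegative solution is zero.
\end{enumerate}
\end{corollary}

For $f(t)=t^p$ with $p>p_S$, Theorem~\ref{thm:sharp} also identifies the best
constants in \cite[Theorem~1.2]{MWWY}: they are the maximal height and the
maximal Lorentz factor of $U_*$. We do not determine whether $U_*$ is the
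least-energy solution of \cite{Luo}.

The constant $32$ in \eqref{eq:condition} is not claimed to be optimal. The
quadratic order of the last term as $t\to0$ is optimal, and it produces a second
critical exponent.

\begin{theorem}[A second critical exponent]\label{thm:second}
Let $n\geqslant3$ and $f(t)=t^{p_S}+\lambda t^q$ with $\lambda,q>0$.
\begin{enumerate}
\item[(i)] If $q\leqslant p_S$, then $\alpha_*=0$ for every $\lambda$.
\item[(ii)] If $p_S<q<\frac{3n+2}{n-2}$, then $\alpha_*>0$ for every $\lambda$.
\item[(iii)] If $q\geqslant\frac{3n+2}{n-2}$, then $\alpha_*=0$ for all
sufficiently small $\lambda$, and $\alpha_*>0$ for all sufficiently large $\lambda$.
\end{enumerate}
\end{theorem}

The half-space theorem \cite[Corollary~1.3]{MWWY} extends as follows. The mean
curvature is normalized so that $H=\dv(W\nabla u)$ for a graph.

\begin{corollary}[Half-space rigidity in Lorentzian products]\label{cor:halfspace}
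Let $M$ and $f$ be as in Theorem~\ref{thm:sharp}. Let $\Sigma$ be a connected,
complete, $C^2$ immersed spacelike hypersurface of
$(M\times\mathbb R,\,g-\mathrm dt^2)$ whose height $\tau\coloneqq t|_\Sigma$
satisfies $\tau\geqslant0$ and $H=-f(\tau)$. Then $\tau\leqslant\alpha_*$. If
$\alpha_*=0$, and in particular under \eqref{eq:condition}, the image of
$\Sigma$ is $M\times\{0\}$.
\end{corollary}

Let us outline the argument. An integral estimate first bounds $W$ on each
sublevel set of $u$. It involves no second derivatives of the distance function,
which is why a Ricci bound suffices. We then regard the closure of the image of
$(u,W)$ as a subset $K$ of the plane. Each radial solution, regular or with a
point charge at the origin, traces a curve in the same plane. If the radial
solution reaches zero at a finite radius, a trace-free tensor inequality and the
weak Harnack inequality show that its curve cannot touch $K$ from above. We start
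with a large height and a large charge, decrease the charge to zero, and then
decrease the height to $\alpha_*$. This proves Theorem~\ref{thm:sharp}. The
Liouville theorem becomes a question about an ordinary differential equation,
which we answer by adding a quadratic term to the Pohozaev function.

Several of these ideas have a history. Gradient bounds in terms of the value of
an entire solution go back to Modica \cite{Modica} and to Caffarelli, Garofalo,
and Segala \cite{CaffarelliGarofaloSegala}. Comparison with one-dimensional
models under a Ricci bound was developed for eigenfunctions by Kr\"oger
\cite{Kroger} and Bakry and Qian \cite{BakryQian}; see \cite{AndrewsXiong,EGM} for
nonlinear equations. The result closest in form to Theorem~\ref{thm:sharp} is due
to Sun \cite{Sun}. For a class of semilinear equations under a Ricci lower bound,
it compares amplitude and gradient with those of the highest radial solution on
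hyperbolic space, with rigidity at one point and without bounded geometry.
Theorem~\ref{thm:sharp} concerns an operator that is not a priori uniformly
elliptic, allows every $f$ in \eqref{eq:f}, and includes the case in which no
radial model exists. Finally, the favorable sign of the Lorentzian term in the
Pohozaev identity was already used in \cite{BIMM,MWWY}.

Section~\ref{sec:preliminaries} collects the geometric identities and the
regularity facts. Section~\ref{sec:gradient} contains the gradient estimate, and
Section~\ref{sec:barriers} constructs the radial barriers.
Theorem~\ref{thm:sharp} and Corollary~\ref{cor:criterion} are proved in
Section~\ref{sec:sharp}, and the remaining results in Section~\ref{sec:liouville}.

\section{Geometric preliminaries and regularity}\label{sec:preliminaries}

If $M$ is compact, integration of \eqref{eq:main} gives $u\equiv0$, so we assume
that $M$ is noncompact. Differential inequalities are understood weakly, with
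nonnegative, compactly supported Lipschitz test functions.

Let $u\geqslant0$ be a solution, and set
\[
X\coloneqq W\nabla u,\qquad A\coloneqq I+X\otimes X.
\]
The induced metric of the graph is
$\bar g\coloneqq g-\mathrm du\otimes\mathrm du=g(A^{-1}\cdot,\cdot)$. Its volume
element, gradient, and Laplacian are
\begin{equation}\label{eq:induced}
\mathrm d\bar v=W^{-1}\mathrm dv,\qquad
\bar\nabla\phi=A\nabla\phi,\qquad
\bar\Delta\phi=W\dv(W^{-1}A\nabla\phi).
\end{equation}
The eigenvalues of $W^{-1}A$ lie in $[W^{-1},W]$. Norms and inner products of
barred gradients and of the tensors $S$, $\mathring S$, $L$ below refer to
$\bar g$. We have
\begin{equation}\label{eq:u-identities}
\bar\nabla u=WX,\qquad|\bar\nabla u|^2=W^2-1,\qquad\bar\Delta u=-Wf(u).
\end{equation}

The shape operator is $S\coloneqq\nabla X=WA\nabla^2u$. It is self-adjoint for
$\bar g$, and $\tr S=-f(u)$. Let $\mathring S\coloneqq S+\frac1nf(u)I$ be its
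trace-free part. We work with
\[
Z\coloneqq W+F(u)
\]
in place of $W$, because no derivative of $f$ appears in its equation.

\begin{lemma}\label{lem:Z}
With $f=f(u)$,
\begin{equation}\label{eq:Z}
\bar\nabla Z=\mathring S\bar\nabla u+\frac{n-1}nf\,\bar\nabla u,\qquad
\bar\Delta Z\geqslant W\Bigl(|\mathring S|^2-\frac{n-1}nf^2\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
From $\nabla W=W^3\nabla^2u\,\nabla u$ we get $\bar\nabla W=S\bar\nabla u$. This
gives the first formula, which can also be written as
$W^{-1}\bar\nabla Z=\nabla_XX-(\dv X)X$. For smooth vector fields, the Ricci
identity gives
\[
\dv\bigl(\nabla_XX-(\dv X)X\bigr)=\tr\bigl((\nabla X)^2\bigr)-(\dv X)^2+\Ric(X,X).
\]
By approximation, this holds weakly for $C^1$ fields. Now use \eqref{eq:induced},
$\Ric\geqslant0$, and $\tr(S^2)=|\mathring S|^2+f^2/n$.
\end{proof}

We shall need the weak Harnack inequality in the following form.

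\begin{lemma}[Weak Harnack inequality]\label{lem:harnack}
For $\Lambda\geqslant1$, there are $\kappa\in(0,1)$ and $C>0$, depending only on
$n$ and $\Lambda$, with the following property. Let $0<\rho\leqslant1$, and let
$\mathsf B$ be a measurable field of symmetric endomorphisms on $B_{4\rho}(x)$
with eigenvalues in $[\Lambda^{-1},\Lambda]$. If $w\geqslant0$ is locally
Lipschitz and $\dv(\mathsf B\nabla w)\leqslant\Lambda(|\nabla w|+w)$ in
$B_{4\rho}(x)$, then
\[
\frac1{|B_\rho(x)|}\int_{B_\rho(x)}w^\kappa\dd v\leqslant Cw(x)^\kappa.
\]
\end{lemma}

The Euclidean statement is \cite[Theorem~8.18]{GT}. Moser's iteration requires
only volume doubling and the Poincar\'e and Sobolev inequalities on balls, which
hold with dimensional constants when $\Ric\geqslant0$; see Saloff-Coste
\cite{SaloffCoste}. No lower bound on $|B_\rho(x)|$ is involved.

Following \cite[Definition~2.1]{BIMM}, a Lipschitz function $u\geqslant0$ on
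$\mathbb R^n$ is a \emph{weak solution} if $|\nabla u|\leqslant1$ almost
everywhere, $W\in L^1_{\mathrm{loc}}$, and
$\int W\nabla u\cdot\nabla\eta=\int f(u)\eta$ for every compactly supported
Lipschitz function $\eta$.

\begin{lemma}[Regularity and positivity]\label{lem:regularity}
A nonnegative solution on $M$ is either positive or identically zero. A
nonnegative weak solution on $\mathbb R^n$ belongs to $C^2(\mathbb R^n)$ and
satisfies $|\nabla u|<1$ everywhere.
\end{lemma}

\begin{proof}
Since $\dv(W\nabla u)\leqslant0$ and $W$ is locally bounded,
Lemma~\ref{lem:harnack} shows that $\{u=0\}$ is open. This proves the first assertion.

For the second, we use two results of Bartnik and Simon. Let $B$ be a ball, let
$h\in L^\infty(B)$, and let $u$ maximize $\int_B(\sqrt{1-|\nabla v|^2}+hv)$ among
the $1$-Lipschitz functions $v$ with the same boundary values. If $u$ is affine
with slope one on a segment in $B$, then it is so on the whole chord containing
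that segment \cite[Theorem~3.2]{BartnikSimon}. If $|u(x)-u(y)|<|x-y|$ for all
distinct $x,y\in\partial B$, then $u\in C^1(B)$ and $|\nabla u|<1$ in $B$
\cite[Theorem~4.1 and Corollary~4.2]{BartnikSimon}.

A weak solution is such a maximizer on every ball, with $h=f(u)$. Indeed,
concavity gives
\[
\sqrt{1-|\nabla v|^2}\leqslant\sqrt{1-|\nabla u|^2}-W\nabla u\cdot\nabla(v-u),
\]
and $v-u$ is an admissible test function. If $|u(x)-u(y)|=|x-y|$ for some
$x\ne y$, then $u$ is affine with slope one on $[x,y]$, and hence on an entire
line. This contradicts $u\geqslant0$. Thus $u\in C^1(\mathbb R^n)$ and
$|\nabla u|<1$. As above, either $u\equiv0$ or $u>0$. In the second case $f(u)$
is locally Lipschitz and the equation is locally uniformly elliptic, so the
De Giorgi and Schauder estimates give $u\in C^2$.
\end{proof}

It is therefore enough to consider positive classical solutions.

\section{An integral gradient estimate}\label{sec:gradient}

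The starting point of this section is the gain from the trace-free part of the
second fundamental form, familiar from \cite{ChengYau,Bartnik}. We localize it
with a cutoff whose gradient is almost parallel to that of $u$.

\begin{theorem}\label{thm:gradient}
For every $T>0$ there is a constant $C$, depending only on $n$, $T$, and
$\max_{[0,T+2]}f$, such that every nonnegative solution satisfies
$W\leqslant C$ on $\{u\leqslant T\}$.
\end{theorem}

\begin{proof}
All constants in this proof have the stated dependence. The eigenvalues of
$\mathring S$ have modulus at most $\sqrt{(n-1)/n}\,|\mathring S|$. Since
$\frac{n-1}n+\frac1{n(n+1)}=\frac n{n+1}$, Lemma~\ref{lem:Z} and Cauchy's
inequality give
\[
|\bar\nabla Z|^2\leqslant W^2\Bigl(\sqrt{\tfrac{n-1}n}\,|\mathring S|+f\Bigr)^2
\leqslant\frac n{n+1}W^2\bigl(|\mathring S|^2+n(n+1)f^2\bigr).
\]
Inserting this in \eqref{eq:Z} and using $W\leqslant Z$, we find
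$\bar\Delta Z\geqslant\frac{n+1}n|\bar\nabla Z|^2/Z-(n+1)^2f^2Z$. Equivalently,
\begin{equation}\label{eq:logZ}
\bar\Delta\log Z\geqslant\frac1n|\bar\nabla\log Z|^2-(n+1)^2f(u)^2.
\end{equation}

Fix $x_0$ with $u(x_0)\leqslant T$, and let $r\coloneqq d(x_0,\cdot)$. For
$s\geqslant1$, set
\[
m\coloneqq6ns,\qquad\varepsilon\coloneqq\frac1{2(m+2)},\qquad
\varphi\coloneqq(T+2-u-\varepsilon r)_+,\qquad
\mathrm d\nu\coloneqq Z^s\varphi^m\dd\bar v.
\]
Because $u\geqslant0$, we have $\varphi\leqslant T+2$, and $\varphi$ vanishes
outside $B_{(T+2)/\varepsilon}(x_0)$. On its support, $u\leqslant T+2$. Write
\[
V\coloneqq\varphi\bar\nabla\log Z,\qquad Y\coloneqq\bar\nabla u,\qquad
N\coloneqq\bar\nabla r,
\]
and let $\|\cdot\|$ be the $L^2(\nu)$ norm, with lengths measured by $\bar g$.
Almost everywhere, $|N|^2\leqslant1+|X|^2=1+|Y|^2$.

Test \eqref{eq:logZ} with $Z^s\varphi^{m+2}$, and test $\bar\Delta u\leqslant0$
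with $Z^s\varphi^{m+1}$. Since $\bar\nabla\varphi=-(Y+\varepsilon N)$ on
$\{\varphi>0\}$, we obtain
\begin{align}
\Bigl(s+\frac1n\Bigr)\|V\|^2
&\leqslant(m+2)\int\langle V,Y+\varepsilon N\rangle\dd\nu+C\nu(M),
\label{eq:test1}\\
(m+1)\int\langle Y,Y+\varepsilon N\rangle\dd\nu
&\leqslant s\int\langle V,Y\rangle\dd\nu,\label{eq:test2}
\end{align}
where $C$ does not depend on $s$.

We claim that $\|Y\|^2\leqslant C\nu(M)$. We may suppose $\|Y\|^2>\nu(M)$, and then
$\varepsilon\|N\|\leqslant\|Y\|/(m+2)$. Inequality \eqref{eq:test2} gives
$m\|Y\|\leqslant s\|V\|$, that is, $6n\|Y\|\leqslant\|V\|$. Hence
\eqref{eq:test1} yields
\[
\Bigl(s+\frac1n\Bigr)\|V\|^2\leqslant(m+3)\|V\|\|Y\|+C\nu(M)
\leqslant\Bigl(s+\frac1{2n}\Bigr)\|V\|^2+C\nu(M).
\]
The terms containing $s$ cancel. Thus $\|V\|^2\leqslant2nC\nu(M)$, and the claim follows.

On the support of $\varphi$ we have $Z^2\leqslant CW^2=C(1+|Y|^2)$. Consequently,
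\[
\int Z^{s+2}\varphi^m\dd\bar v\leqslant C_1^2\int Z^s\varphi^m\dd\bar v,
\]
with $C_1$ independent of $s$. Note that $\varphi\geqslant1$ on $B_{1/2}(x_0)$.
H\"older's inequality and Bishop's volume bound now give
\[
\int_{B_{1/2}(x_0)}Z^{s+2}\dd\bar v
\leqslant C_1^{s+2}\int\varphi^m\dd\bar v
\leqslant C\,C_1^{s+2}(T+2)^{6ns}s^n.
\]
Taking the $(s+2)$-th root and letting $s\to\infty$, we conclude that
$W(x_0)\leqslant Z(x_0)\leqslant C_1(T+2)^{6n}$.
\end{proof}

\section{Radial barriers and the differential inequality}\label{sec:barriers}

\subsection{A two-parameter family}

Let $\sigma(\xi)\coloneqq\xi/\sqrt{1+\xi^2}$. For a height $\alpha>0$ and a
charge $a\geqslant0$, consider
\begin{equation}\label{eq:radial}
U(r)=\alpha-\int_0^r\sigma(\xi(s))\dd s,\qquad
\xi(r)=r^{1-n}\Bigl(a+\int_0^rs^{n-1}f(U(s))\dd s\Bigr).
\end{equation}
The function $\sigma$ is bounded and $1$-Lipschitz, and $f$ is Lipschitz near
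$\alpha$. Hence \eqref{eq:radial} is a fixed-point problem for a contraction on a
short interval $[0,\delta]$, uniformly in $a$ and locally uniformly in $\alpha$.
By dominated convergence, the fixed point depends continuously on $(\alpha,a)$,
also at $a=0$. For $r\geqslant\delta$, we continue it as a solution of
\begin{equation}\label{eq:ode}
U'=-\sigma(\xi),\qquad\xi'=f(U)-\frac{n-1}r\xi
\end{equation}
to the maximal interval $[0,R)$ on which $U>0$. Then $\xi>0$ and $-1<U'<0$ on $(0,R)$.

We call $(\alpha,a)$ \emph{crossing} if $R<\infty$. The positive radial solutions
on $\mathbb R^n$ are exactly the functions $U(|x|)$ for which $a=0$ and
$R=\infty$. In all cases $U(r)\to0$ as $r\to R$. For $R=\infty$, a positive limit
would give $\xi\geqslant cr$ and $U'\to-1$, which is impossible.

Let $\varrho:(0,\alpha]\to[0,R)$ be the inverse of $U$. The Lorentz factor at
height $t$ is
\[
\Phi(t)=\Phi_{\alpha,a}(t)\coloneqq\sqrt{1+\xi(\varrho(t))^2},\qquad0<t<\alpha.
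\]
By \eqref{eq:ode},
\begin{equation}\label{eq:phase}
\Phi'=-f(t)+(n-1)\frac{\sqrt{\Phi^2-1}}\varrho,\qquad
\varrho'=-\frac\Phi{\sqrt{\Phi^2-1}}.
\end{equation}
If $a=0$, then $\Phi$ extends continuously by $\Phi(\alpha)=1$. If $(\alpha,a)$
is crossing, then $\xi(R)>0$, and $\Phi$ extends continuously to $t=0$ with
\begin{equation}\label{eq:transversal}
\Phi(0)>1.
\end{equation}
Let $J=J_{\alpha,a}$ be the interval $(0,\alpha)$ together with these endpoints,
when they occur.

\begin{lemma}\label{lem:family}
The family $\Phi_{\alpha,a}$ has the following properties.
\begin{enumerate}
\item[(i)] For $t\in J$,
\begin{align}
\Phi_{\alpha,0}(t)&\leqslant1+F(\alpha)-F(t),\label{eq:upper}\\
\Phi_{\alpha,a}(t)&\geqslant a\,[2(\alpha-t)]^{1-n}\qquad(a>0).\label{eq:lower}
\end{align}
\item[(ii)] The crossing pairs form a relatively open subset of
$(0,\infty)\times[0,\infty)$, and $\Phi_{\alpha,a}(t)$ is jointly continuous at
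each $(\alpha,a,t)$ with $t\in J_{\alpha,a}$ and $t<\alpha$. The function
$(\alpha,t)\mapsto\Phi_{\alpha,0}(t)$ is continuous up to $t=\alpha$.
\item[(iii)] The pair $(\alpha,a)$ is crossing for every $a\geqslant0$ if
\begin{equation}\label{eq:alpha0}
\alpha\geqslant\alpha_0\coloneqq2+\frac1{\sigma(4^{1-n}\min_{[1,2]}f)}.
\end{equation}
\end{enumerate}
In particular $\alpha_*\leqslant\alpha_0$, and $\alpha_*$ is attained if it is positive.
\end{lemma}

\begin{proof}
By \eqref{eq:phase}, $\Phi+F$ is increasing, which gives \eqref{eq:upper}. For
\eqref{eq:lower}, put $d\coloneqq2(\alpha-t)$. Since $\Phi\geqslant1$, we may
assume $a\geqslant d^{n-1}$. Then $\xi\geqslant1$ and $U'<-1/2$ as long as
$r\leqslant d$. Thus $\varrho(t)\leqslant d$ and
$\Phi(t)\geqslant a\varrho(t)^{1-n}\geqslant ad^{1-n}$.

For (ii), extend $f$ by zero to $t<0$. The right-hand side of \eqref{eq:phase} is
continuous in $t$ and locally Lipschitz in $(\Phi,\varrho)$ on
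$\{\Phi>1,\ \varrho>0\}$. The data
$(t,\Phi,\varrho)=(U(\delta),\sqrt{1+\xi(\delta)^2},\delta)$ depend continuously
on $(\alpha,a)$, and the pair is crossing exactly when the corresponding solution
of \eqref{eq:phase} exists at $t=0$. Continuous dependence on the data gives the
first two assertions. The last follows from $\Phi\geqslant1$ and \eqref{eq:upper}.

Suppose that $\alpha\geqslant\alpha_0$ and $R=\infty$. Then
$r_1\coloneqq\varrho(1)\geqslant\alpha-1>2$, and $1\leqslant U\leqslant2$ on
$[r_1-1,r_1]$. By \eqref{eq:radial}, $\xi\geqslant4^{1-n}\min_{[1,2]}f$ on
$[r_1,2r_1]$. Hence
\[
U(2r_1)\leqslant1-r_1\,\sigma\bigl(4^{1-n}\min\nolimits_{[1,2]}f\bigr)<0,
\]
a contradiction. This proves (iii). Finally, by (ii), the heights $\alpha$ for
which $(\alpha,0)$ is not crossing form a relatively closed subset of $(0,\infty)$.
\end{proof}

\subsection{The differential inequality}

Fix $(\alpha,a)$. For $t\in J\setminus\{\alpha\}$, define
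\[
k(t)\coloneqq\frac{\sqrt{\Phi(t)^2-1}}{\varrho(t)},\qquad
\mu(t)\coloneqq\frac{nk(t)-f(t)}{\Phi(t)^2-1},
\]
where $\varrho(0)=R$. Since $(\xi/r)'=(f(U)-n\xi/r)/r$, we have
\begin{equation}\label{eq:k-mu}
(\Phi+F)'=(n-1)k,\qquad k'=\Phi k\mu,\qquad nk=f+\mu(\Phi^2-1).
\end{equation}
When $a=0$, set $k(\alpha)\coloneqq f(\alpha)/n$ and $\mu(\alpha)\coloneqq0$. In
this case, as $r\to0$, we have $\xi(r)/r\to f(\alpha)/n>0$ and
$\alpha-U(r)=O(r^2)$. Since $f$ is Lipschitz near $\alpha$,
\[
n\frac{\xi(r)}r-f(U(r))=nr^{-n}\int_0^rs^{n-1}\bigl[f(U(s))-f(U(r))\bigr]\dd s=O(r^2).
\]
Thus $\mu$ is bounded near $\alpha$. In all cases, $\mu$ is bounded and $k$ is
positive and Lipschitz on each compact subinterval of $J$.

\begin{proposition}\label{prop:inequality}
Let $u$ be a solution whose values on an open set $\Omega\subset M$ lie in $J$.
Then $w\coloneqq\Phi(u)-W$ satisfies
\begin{equation}\label{eq:w}
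\bar\Delta w\leqslant2\mu W\langle\bar\nabla u,\bar\nabla w\rangle
+\frac{n-1}n\mu\bigl[nk\zeta-W(W+\Phi)(f+\mu\zeta)\bigr]w
\qquad\text{in }\Omega,
\end{equation}
where $\zeta\coloneqq W^2-1$, and $f,\Phi,k,\mu$ are evaluated at $u$.
\end{proposition}

\begin{proof}
Put $\zeta_0\coloneqq\Phi(u)^2-1$, and note that $w=(\Phi+F)(u)-Z$. The function
$k(u)$ is locally Lipschitz, with $\nabla k(u)=\Phi k\mu\nabla u$ almost
everywhere; on $\{u=\alpha\}$ both sides vanish almost everywhere. By
\eqref{eq:u-identities} and \eqref{eq:k-mu},
\begin{equation}\label{eq:barrier-laplacian}
\bar\Delta\bigl[(\Phi+F)(u)\bigr]=(n-1)k\,(\Phi\mu\zeta-Wf).
\end{equation}

Consider the trace-free tensor
$L\coloneqq\bar\nabla u\otimes\mathrm du-\frac\zeta nI$, for which
$|L|^2=\frac{n-1}n\zeta^2$. By \eqref{eq:Z} and \eqref{eq:k-mu},
\[
\langle\mathring S,L\rangle
=\langle\bar\nabla Z,\bar\nabla u\rangle-\frac{n-1}nf\zeta
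=\frac{n-1}n\mu\zeta_0\zeta-\langle\bar\nabla u,\bar\nabla w\rangle.
\]
Expanding $|\mathring S-\mu L|^2\geqslant0$ therefore gives
\begin{equation}\label{eq:square}
|\mathring S|^2\geqslant\frac{n-1}n\mu^2(2\zeta_0\zeta-\zeta^2)
-2\mu\langle\bar\nabla u,\bar\nabla w\rangle.
\end{equation}
From \eqref{eq:Z}, \eqref{eq:barrier-laplacian}, and \eqref{eq:square}, we obtain
$\bar\Delta w\leqslant2\mu W\langle\bar\nabla u,\bar\nabla w\rangle+\frac{n-1}n\mathcal Q$,
where
\[
\mathcal Q\coloneqq nk\Phi\mu\zeta-Wf\mu\zeta_0-W\mu^2(2\zeta_0\zeta-\zeta^2).
\]
Substitute $nk\Phi=nkw+(f+\mu\zeta_0)W$ in the first term. This gives
\[
\mathcal Q=nk\mu\zeta w+W\mu(f+\mu\zeta)(\zeta-\zeta_0).
\]
Since $\zeta-\zeta_0=-(W+\Phi)w$, inequality \eqref{eq:w} follows.
\end{proof}

By \eqref{eq:induced} and Theorem~\ref{thm:gradient}, inequality \eqref{eq:w} has
the form required in Lemma~\ref{lem:harnack} on every ball on which $u$ takes
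values in a given compact subinterval of $J$. The constant $\Lambda$ does not
depend on the ball.

\section{The sharp height and slope bounds}\label{sec:sharp}

Let $u$ be a positive solution on $M$, and define
\[
K\coloneqq\overline{\{(u(x),W(x)):x\in M\}}\subset[0,\infty)\times[1,\infty).
\]
We denote its points by $(t,\gamma)$. By Theorem~\ref{thm:gradient},
$K\cap\{t\leqslant T\}$ is compact for every $T$.

\subsection{Crossing barriers do not touch}

A point of contact between $K$ and a barrier may correspond to a sequence that
escapes to infinity in $M$. We avoid passing to a limit space by considering the
lowest contact.

\begin{lemma}\label{lem:contact}
Let $(\alpha,a)$ be crossing, and if $a=0$ assume that $u\leqslant\alpha$. If
$\gamma\leqslant\Phi(t)$ for all $(t,\gamma)\in K$ with $t\in J$, then
$\gamma<\Phi(t)$ for all these points.
\end{lemma}

\begin{proof}
Here $J=[0,\alpha)$ if $a>0$, and $J=[0,\alpha]$ if $a=0$. Suppose that the set
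$\{t\in J:(t,\Phi(t))\in K\}$ is nonempty. It is closed in $J$, so it has a least
element $t_0$. Choose $x_j\in M$ with $u(x_j)\to t_0$ and $W(x_j)\to\Phi(t_0)$.

Fix $\rho\in(0,1/2]$, with $16\rho\leqslant\alpha-t_0$ if $a>0$. Since $u$ is
$1$-Lipschitz, its values on $B_{8\rho}(x_j)$ lie in a fixed compact subinterval
of $J$ for large $j$. On these balls $W$ is uniformly bounded and
$w=\Phi(u)-W\geqslant0$, while $w(x_j)\to0$. Proposition~\ref{prop:inequality}
and Lemma~\ref{lem:harnack} give
\begin{equation}\label{eq:w-small}
\frac1{|B_{2\rho}(x_j)|}\int_{B_{2\rho}(x_j)}w^\kappa\dd v\longrightarrow0.
\end{equation}

We claim that $\beta_j\coloneqq\inf_{B_\rho(x_j)}u$ tends to $t_0$. If not, there
are $\delta\in(0,\rho)$ and, along a subsequence, points $y_j\in B_\rho(x_j)$ with
$u(y_j)\leqslant t_0-2\delta$. We have
$B_\delta(y_j)\subset B_{2\rho}(x_j)\subset B_{3\rho}(y_j)$, so the
Bishop--Gromov inequality gives
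\[
|B_\delta(y_j)|\geqslant\Bigl(\frac\delta{3\rho}\Bigr)^n|B_{2\rho}(x_j)|.
\]
By \eqref{eq:w-small}, there are $y_j'\in B_\delta(y_j)$ with $w(y_j')\to0$. Any
limit point $t_1$ of $u(y_j')$ satisfies $0\leqslant t_1\leqslant t_0-\delta$ and
$(t_1,\Phi(t_1))\in K$. This contradicts the choice of $t_0$ and proves the claim.

On $B_\rho(x_j)$, the function $v_j\coloneqq u-\beta_j$ satisfies
$0\leqslant v_j\leqslant1$ and $\dv(W\nabla v_j)\leqslant0$, and $v_j(x_j)\to0$.
By Lemma~\ref{lem:harnack}, the mean of $v_j$ over $B_{\rho/4}(x_j)$ tends to
zero. Let $0\leqslant\eta_j\leqslant1$ be a cutoff that equals one on
$B_{\rho/8}(x_j)$, vanishes outside $B_{\rho/4}(x_j)$, and satisfies
$|\nabla\eta_j|\leqslant8/\rho$. Testing \eqref{eq:main} with $v_j\eta_j^2$ and
with $\eta_j^2$ gives
\[
\int\eta_j^2|\nabla u|^2\leqslant C\int_{B_{\rho/4}(x_j)}v_j,\qquad
\int\eta_j^2f(u)\leqslant C\int\eta_j|\nabla u|,
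\]
with $C$ independent of $j$. Together with \eqref{eq:w-small}, the
Cauchy--Schwarz inequality, and volume doubling, this shows that the mean of
\[
v_j+w^\kappa+|\nabla u|^2+f(u)
\]
over $B_{\rho/8}(x_j)$ tends to zero. Hence there is a sequence of points along
which $u\to t_0$, $w\to0$, $W\to1$, and $f(u)\to0$. It follows that $f(t_0)=0$
and $\Phi(t_0)=1$. The first equality forces $t_0=0$, and the second then
contradicts \eqref{eq:transversal}.
\end{proof}

\subsection{Sliding the barriers}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Lemma~\ref{lem:family}, $\alpha_*\leqslant\alpha_0<\infty$. By
Lemma~\ref{lem:regularity}, we may take $u$ to be positive and classical.

\smallskip\noindent
\emph{Decreasing the charge.}
Fix $\alpha\geqslant\alpha_0$, so that all pairs $(\alpha,a)$ are crossing. Let
\[
\mathcal A\coloneqq\{a>0:\gamma\leqslant\Phi_{\alpha,a}(t)
\text{ for all }(t,\gamma)\in K\text{ with }t<\alpha\},
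\]
and let $\Gamma$ be an upper bound for $\gamma$ on $K\cap\{t\leqslant\alpha\}$.
By \eqref{eq:lower}, $\mathcal A$ contains all large $a$. By
Lemma~\ref{lem:family}(ii), it is closed in $(0,\infty)$.

To see that it is open, let $a_1\in\mathcal A$. By \eqref{eq:lower}, there is
$t_1\in(0,\alpha)$ such that $\Phi_{\alpha,a}>\Gamma$ on $[t_1,\alpha)$ for all
$a\geqslant a_1/2$. On the compact set $K\cap\{t\leqslant t_1\}$,
Lemma~\ref{lem:contact} gives $\gamma<\Phi_{\alpha,a_1}(t)$, and this inequality
persists for $a$ near $a_1$. Therefore $\mathcal A=(0,\infty)$.

Letting $a\downarrow0$ and using \eqref{eq:upper}, we obtain, for every
$\alpha\geqslant\alpha_0$,
\begin{equation}\label{eq:first-stage}
\gamma\leqslant\Phi_{\alpha,0}(t)\leqslant1+F(\alpha)-F(t)
\qquad\text{for }(t,\gamma)\in K,\ t<\alpha.
\end{equation}
If $u(x)>\alpha_0$, we may let $\alpha\downarrow u(x)$ and find $W(x)=1$. Thus
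$\nabla u=0$ on the open set $\{u>\alpha_0\}$, and \eqref{eq:main} gives $f(u)=0$
there. This set must be empty. Hence $u\leqslant\alpha_0$, and $K$ is compact.

\smallskip\noindent
\emph{Decreasing the height.}
The pair $(\alpha,0)$ is crossing for every $\alpha>\alpha_*$. Let
\[
\mathcal B\coloneqq\{\alpha>\alpha_*:t\leqslant\alpha\text{ and }
\gamma\leqslant\Phi_{\alpha,0}(t)\text{ for all }(t,\gamma)\in K\}.
\]
This set contains $(\alpha_0,\infty)$ by \eqref{eq:first-stage}, and it is closed
in $(\alpha_*,\infty)$ by Lemma~\ref{lem:family}(ii). If $\alpha\in\mathcal B$,
Lemma~\ref{lem:contact} gives $1\leqslant\gamma<\Phi_{\alpha,0}(t)$ on $K$. Since
$\Phi_{\alpha,0}(\alpha)=1$, we also have $t<\alpha$ on $K$. By compactness, both
strict inequalities persist for nearby heights. Hence $\mathcal B=(\alpha_*,\infty)$.

It follows that $0<u\leqslant\alpha_*$. In particular $\alpha_*>0$, and $U_*$
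exists by Lemma~\ref{lem:family}. Letting $\alpha\downarrow\alpha_*$, we get
\[
W\leqslant\Phi_{\alpha_*,0}(u)\qquad\text{in }M,
\]
which is the slope bound in \eqref{eq:sharp}.

\smallskip\noindent
\emph{The equality case.}
Let $\Phi,\varrho,k,\mu$ correspond to $(\alpha_*,0)$, so that $J=(0,\alpha_*]$.
Equality in either upper bound at a point implies that
$w=\Phi(u)-W\geqslant0$ vanishes there. By Proposition~\ref{prop:inequality} and
Lemma~\ref{lem:harnack}, the set $\{w=0\}$ is open, so $W\equiv\Phi(u)$.

Set $b\coloneqq\frac12\varrho(u)^2$. By \eqref{eq:phase},
$(\frac12\varrho^2)'=-\Phi/k$, which is continuous on $J$. Thus $b\in C^1(M)$ and
$\nabla b=-X/k(u)$. Using \eqref{eq:main} and \eqref{eq:k-mu}, we find
\[
|\nabla b|^2=\frac{\Phi^2-1}{k^2}=2b,\qquad
\Delta b=\frac fk+\frac{\Phi\mu}k\,W|\nabla u|^2=\frac{f+\mu(\Phi^2-1)}k=n,
\]
the second identity holding weakly. Hence $b$ is smooth, and Bochner's formula
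for the metric $g$ gives
\[
n=\tfrac12\Delta|\nabla b|^2=|\nabla^2b|^2+\Ric(\nabla b,\nabla b)
\geqslant n+|\nabla^2b-g|^2.
\]
Therefore $\nabla^2b=g$. A complete manifold carrying such a function is
isometric to $\mathbb R^n$ \cite{Tashiro}. Since $|\nabla b|^2=2b$, we have
$b=\frac12|x-x_0|^2$ for some $x_0$, and so $u=U_*(|x-x_0|)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:criterion}]
Statement (i) says that $\alpha_*=0$, so it implies (ii) and (iii) by
Theorem~\ref{thm:sharp}. Each of (ii) and (iii) contains (i).
\end{proof}

\section{Proof of the Liouville theorem}\label{sec:liouville}

\subsection{A corrected Pohozaev function}

Let $(U,\xi)$ solve \eqref{eq:radial} with $a=0$. From now on,
\[
W\coloneqq\sqrt{1+\xi^2},\qquad E\coloneqq W-1+F(U),\qquad
\mathcal P_0\coloneqq r^nE-\frac{n-2}2r^{n-1}\xi U
\]
are functions of $r$. We also write $\psi(y)\coloneqq y^2/(1+y)$, which is
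strictly increasing for $y\geqslant0$. Equation \eqref{eq:ode} gives
\begin{equation}\label{eq:energy}
E'=(n-1)\frac\xi rU'=-\frac{n-1}r\frac{\xi^2}W,\qquad
(r^{n-1}\xi U)'=r^{n-1}\Bigl(Uf(U)-\frac{\xi^2}W\Bigr).
\end{equation}
Since $W-1-\xi^2/(2W)=\frac12\psi(W-1)$, it follows that
\begin{equation}\label{eq:pohozaev}
\mathcal P_0'=nr^{n-1}\Bigl[\frac12\psi(W-1)+F(U)-\frac{n-2}{2n}Uf(U)\Bigr].
\end{equation}
The first term in brackets has no semilinear counterpart. In the next proof we
exchange it for a positive term that depends on $U$.

\begin{proposition}\label{prop:radial}
If the inequality in \eqref{eq:condition} holds for $0<t\leqslant\alpha$, then
$(\alpha,0)$ is crossing.
\end{proposition}

\begin{proof}
Suppose that $R=\infty$. Constants in this proof may depend on $U$. By
\eqref{eq:upper}, $W$ is bounded, and by \eqref{eq:radial}, $r^{n-1}\xi$ is
increasing. Hence
\[
U(r)=\int_r^\infty\frac\xi W\dd s\geqslant c\,r^{n-1}\xi(r)\int_r^\infty s^{1-n}\dd s.
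\]
This is impossible if $n=2$. If $n\geqslant3$, it gives $\xi\leqslant CU/r$. In
particular $E\to0$ at infinity, and \eqref{eq:energy} yields
\begin{equation}\label{eq:E-upper}
E(r)=(n-1)\int_r^\infty\frac{\xi^2}{sW}\dd s\leqslant C\frac{U(r)^2}{r^2}.
\end{equation}

Define
\[
\mathcal P\coloneqq\mathcal P_0+\frac1{16}r^n\psi(E),
\]
and put $y\coloneqq W-1$. Since $0\leqslant y\leqslant E$,
\[
\psi'(E)\frac{\xi^2}W
=\frac{E+2}{(1+E)^{3/2}}\cdot\frac{y+2}{(1+y)^{1/2}}\sqrt{\psi(E)\psi(y)}
\leqslant4\sqrt{\psi(E)\psi(y)}.
\]
Using \eqref{eq:energy}, \eqref{eq:pohozaev}, and \eqref{eq:condition}, we obtain
for $r>0$
\begin{align*}
\frac{\mathcal P'}{nr^{n-1}}
&\geqslant\frac12\psi(y)-\frac14\sqrt{\psi(E)\psi(y)}+\frac1{16}\psi(E)
-\frac1{32}\psi(F(U))\\
&=\frac12\Bigl(\sqrt{\psi(y)}-\frac14\sqrt{\psi(E)}\Bigr)^2
+\frac1{32}\bigl[\psi(E)-\psi(F(U))\bigr]>0.
\end{align*}
As $\mathcal P(0)=0$, the function $\mathcal P$ is positive and increasing on $(0,\infty)$.

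Positivity of $\mathcal P$ implies $\frac{n-2}2\,\xi U/r\leqslant E(1+E)$. Since
$U'<0$, the first identity in \eqref{eq:energy} then gives
\[
\Bigl(\log\frac E{1+E}\Bigr)'=\frac{E'}{E(1+E)}
\geqslant\frac{2(n-1)}{n-2}\,\frac{U'}U.
\]
Integrating, we find $E\geqslant cU^{2(n-1)/(n-2)}$. Comparison with
\eqref{eq:E-upper} shows that $U\leqslant Cr^{2-n}$. Consequently,
\[
\mathcal P(r)\leqslant2r^nE(r)\leqslant Cr^{n-2}U(r)^2\leqslant Cr^{2-n}\longrightarrow0,
\]
which is impossible for a positive increasing function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
By Proposition~\ref{prop:radial}, every pair $(\alpha,0)$ is crossing. Thus
$\alpha_*=0$, and Corollary~\ref{cor:criterion} applies.
\end{proof}

\subsection{The second critical exponent}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Write $2^*\coloneqq p_S+1=2n/(n-2)$, and note that $\frac{3n+2}{n-2}=p_S+2^*$.
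Constants in this proof depend only on $n$ and $q$. We have
\begin{equation}\label{eq:excess}
\frac{n-2}{2n}tf(t)-F(t)=\lambda\Bigl(\frac1{2^*}-\frac1{q+1}\Bigr)t^{q+1}.
\end{equation}

\smallskip\noindent
\emph{Nonexistence.}
If $q\leqslant p_S$, the right-hand side of \eqref{eq:excess} is nonpositive, and
Proposition~\ref{prop:radial} gives (i). Let $q+1\geqslant2\cdot2^*$. Since
$f\geqslant1$ on $[1,2]$, Lemma~\ref{lem:family} gives
$\alpha_*\leqslant T_n\coloneqq2+1/\sigma(4^{1-n})$ for every $\lambda$. For
$0<t\leqslant T_n$,
\[
\psi(F(t))\geqslant\psi(t^{2^*}/2^*)\geqslant c\,t^{2\cdot2^*}\geqslant c'\,t^{q+1}.
\]
If $\lambda\leqslant c'/32$, the inequality in \eqref{eq:condition} therefore
holds on $(0,T_n]$, and Proposition~\ref{prop:radial} gives $\alpha_*=0$.

\smallskip\noindent
\emph{Existence.}
Let $q>p_S$, and suppose that
\begin{equation}\label{eq:small-height}
0<\alpha\leqslant1,\qquad\lambda\alpha^{q-p_S}\leqslant1.
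\end{equation}
We claim that, if $(\alpha,0)$ is crossing, then
\begin{equation}\label{eq:necessary}
\lambda\alpha^{q-p_S}\leqslant C\alpha^{2^*}.
\end{equation}

On $[0,\alpha]$, the function $f$ is increasing and
$t^{p_S}\leqslant f(t)\leqslant2t^{p_S}$. Hence $W\leqslant2$ by
\eqref{eq:upper}, and \eqref{eq:radial} gives
\[
\frac r{2n}U^{p_S}\leqslant-U'\leqslant\frac{2r}n\alpha^{p_S}\qquad\text{on }[0,R).
\]
Put $\ell\coloneqq\alpha^{-2/(n-2)}$. The upper bound gives
$U\geqslant\alpha(1-r^2/(n\ell^2))$, so $R>\ell$ and $U\geqslant\alpha/2$ on
$[0,\ell]$. The lower bound gives $U^{-4/(n-2)}\geqslant\ell^2+cr^2$. Inserting
this in \eqref{eq:radial}, we obtain
\[
\xi(r)\leqslant Cr^{1-n}\int_0^rs^{n-1}(\ell+s)^{-\frac{n+2}2}\dd s
\leqslant C(\ell+r)^{-\frac n2}.
\]
Since $\psi(W-1)\leqslant\xi^4$, these estimates imply
\[
\int_0^Rr^{n-1}\psi(W-1)\dd r\leqslant C\ell^{-n}=C\alpha^{2^*},\qquad
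\int_0^Rr^{n-1}U^{q+1}\dd r\geqslant c\,\ell^n\alpha^{q+1}=c\,\alpha^{q-p_S}.
\]
Now $\mathcal P_0(0)=0$ and $\mathcal P_0(R)=R^n(W(R)-1)>0$. Integrating
\eqref{eq:pohozaev} over $(0,R)$ and using \eqref{eq:excess} proves
\eqref{eq:necessary}.

If $q-p_S<2^*$ and $\lambda$ is arbitrary, every sufficiently small $\alpha$
satisfies \eqref{eq:small-height} and violates \eqref{eq:necessary}. This proves
(ii). For any $q>p_S$ and large $\lambda$, the same is true of
$\alpha=\lambda^{-1/(q-p_S)}$, which completes (iii).
\end{proof}

In case (ii), the quantity \eqref{eq:excess} is of order $F(t)^{(q+1)/2^*}$ as
$t\to0$, and the exponent $(q+1)/2^*$ ranges over $(1,2)$. Thus the last term in
\eqref{eq:condition} cannot be replaced near $t=0$ by $\varepsilon F(t)^\theta$
for any $\varepsilon>0$ and $\theta<2$.

\subsection{The geometric consequence}

\begin{proof}[Proof of Corollary~\ref{cor:halfspace}]
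Let $\pi:\Sigma\to M$ be the projection, and let $g_\Sigma$ be the induced
metric. Then
\[
\pi^*g=g_\Sigma+\mathrm d\tau\otimes\mathrm d\tau\geqslant g_\Sigma.
\]
Hence $\pi$ is a local diffeomorphism. With the smooth structure pulled back by
$\pi$, the manifold $(\Sigma,\pi^*g)$ is complete and has nonnegative Ricci
curvature. On it, $\tau$ is a nonnegative solution of \eqref{eq:main}, so
Theorem~\ref{thm:sharp} gives $\tau\leqslant\alpha_*$. If $\alpha_*=0$, then
$\tau\equiv0$. A local isometry from a complete manifold to a connected one is
surjective, so the image of $\Sigma$ is all of $M\times\{0\}$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AndrewsXiong}
B. Andrews and C. Xiong,
\emph{Gradient estimates via two-point functions for elliptic equations on manifolds},
Adv. Math. 349 (2019), 1151--1197.

\bibitem{Azzollini}
A. Azzollini,
\emph{On a prescribed mean curvature equation in Lorentz--Minkowski space},
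J. Math. Pures Appl. (9) 106 (2016), 1122--1140.

\bibitem{BakryQian}
D. Bakry and Z. Qian,
\emph{Some new results on eigenvectors via dimension, diameter, and Ricci curvature},
Adv. Math. 155 (2000), 98--153.

\bibitem{Bartnik}
R. Bartnik,
\emph{Existence of maximal surfaces in asymptotically flat spacetimes},
Comm. Math. Phys. 94 (1984), 155--175.

\bibitem{BartnikSimon}
R. Bartnik and L. Simon,
\emph{Spacelike hypersurfaces with prescribed boundary values and mean curvature},
Comm. Math. Phys. 87 (1982), 131--152.

\bibitem{BDD}
D. Bonheure, C. De Coster, and A. Derlet,
\emph{Infinitely many radial solutions of a mean curvature equation in
Lorentz--Minkowski space},
Rend. Istit. Mat. Univ. Trieste 44 (2012), 259--284.

\bibitem{BornInfeld}
M. Born and L. Infeld,
\emph{Foundations of the new field theory},
Proc. R. Soc. Lond. Ser. A 144 (1934), 425--451.

\bibitem{BIMM}
J. Byeon, N. Ikoma, A. Malchiodi, and L. Mari,
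\emph{Compactness via monotonicity in nonsmooth critical point theory,
with application to Born--Infeld type equations},
J. Funct. Anal. 290 (2026), no.~11, Paper No.~111438.

\bibitem{CaffarelliGarofaloSegala}
L. Caffarelli, N. Garofalo, and F. Segala,
\emph{A gradient bound for entire solutions of quasi-linear equations and its consequences},
Comm. Pure Appl. Math. 47 (1994), 1457--1473.

\bibitem{CGS}
L. A. Caffarelli, B. Gidas, and J. Spruck,
\emph{Asymptotic symmetry and local behavior of semilinear elliptic equations
with critical Sobolev growth},
Comm. Pure Appl. Math. 42 (1989), 271--297.

\bibitem{ChengYau}
S.-Y. Cheng and S.-T. Yau,
\emph{Maximal space-like hypersurfaces in the Lorentz--Minkowski spaces},
Ann.\ of Math. 104 (1976), 407--419.

\bibitem{EGM}
J. M. Espinar, F. Gonz\'alez-Ib\'a\~nez, and D. A. Mar\'in,
\emph{Comparison methods for semilinear elliptic problems on Riemannian
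manifolds with a Ricci lower bound},
arXiv:2603.28479, 2026.

\bibitem{GidasSpruck}
B. Gidas and J. Spruck,
\emph{Global and local behavior of positive solutions of nonlinear elliptic equations},
Comm. Pure Appl. Math. 34 (1981), 525--598.

\bibitem{GT}
D. Gilbarg and N. S. Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed.,
Classics in Mathematics, Springer, Berlin, 2001.

\bibitem{HeSunWang}
J. He, L. Sun, and Y. Wang,
\emph{Rigidity for the critical $p$-Laplace equation on Riemannian manifolds},
arXiv:2612.13249, 2026.

\bibitem{Kroger}
P. Kr\"oger,
\emph{On the spectral gap for compact manifolds},
J. Differential Geom. 36 (1992), 315--330.

\bibitem{Luo}
H. Luo,
\emph{Uniqueness and nondegeneracy of ground states for the pure-power
Born--Infeld equation},
arXiv:2611.13735, 2026.

\bibitem{MWWY}
X.-N. Ma, T. Wu, W. Wu, and B. Yu,
\emph{Liouville rigidity and universal spacelikeness estimates for a Lorentzian
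prescribed mean curvature equation},
arXiv:2608.07231, 2026.

\bibitem{Modica}
L. Modica,
\emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations},
Comm. Pure Appl. Math. 38 (1985), 679--684.

\bibitem{SaloffCoste}
L. Saloff-Coste,
\emph{Uniformly elliptic operators on Riemannian manifolds},
J. Differential Geom. 36 (1992), 417--450.

\bibitem{ShiZhang}
S. Shi and Y. Zhang,
\emph{Universal spacelikeness estimates and Liouville rigidity for Lorentzian
$\sigma_k$ curvature equations},
arXiv:2609.25170, 2026.

\bibitem{Sun}
L. Sun,
\emph{Sharp gradient comparison and rigidity for semilinear equations on manifolds},
arXiv:2610.34207, 2026.

\bibitem{Tashiro}
Y. Tashiro,
\emph{Complete Riemannian manifolds and some vector fields},
Trans. Amer. Math. Soc. 117 (1965), 251--275.

\end{thebibliography}
\end{document}
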